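\documentclass[12pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{counter}[theo]{Counterexample}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\defini}{\textbf}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\up}{{\uparrow}}
\newcommand{\sfr}{\mathfrak{s}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\mat}[4]{\begin{bmatrix}#1&#2\\#3&#4\end{bmatrix}}

\title{A short proof of the stochastic domination of lifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Draw one random number for each column of an array. After looking at all of
them, write each number wherever you like in its column, and put zeros
elsewhere. Martineau, Poudevigne-Auboiron and Rax gave conditions under which
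the outcome is stochastically dominated by a prescribed random array. We prove
their theorem, in full generality, in about a page. Instead of building a
coupling, we test the two distributions on increasing events generated by
finitely many configurations, and sort these configurations by their value in
one column. We also answer a question from their paper in the negative.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Stochastic domination of lifts}
This note gives a short proof of the main theorem of Martineau,
Poudevigne-Auboiron and Rax \cite{MPR}. The general statement is
Theorem~\ref{main} below. Here is its most concrete instance.

\begin{theo}[{\cite[Theorem~1.1]{MPR}}]\label{bernoulli}
Consider a surjection $\pi:A\to B$ of nonempty countable sets and
i.i.d.\ $\mathrm{Bernoulli}(p)$ variables $(X_b)_{b\in B}$, where $p\in[0,1]$.
For each $b$, let $S(b)$ be a random element of $\pi^{-1}(b)$. Put
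$Y_{S(b)}=X_b$ for each $b$, and $Y_a=0$ for all other $a\in A$.

Then $\mathrm{Bernoulli}(p)^{\otimes A}$ stochastically dominates the law of
$(Y_a)_{a\in A}$.
\end{theo}

Nothing is assumed about the way the positions $S(b)$ depend on each other or on
$X$. In Theorem~\ref{main}, the entries moreover take values in $[0,\infty]$,
and the dominating measure need not be a product.

\subsection{Background}
The motivation comes from percolation. In \cite{MPR}, Theorem~\ref{bernoulli} is
used to recover the monotonicity of the critical parameter under quotients, due
to Benjamini and Schramm \cite{BS}, as well as the van den Berg--Kesten (BK)
inequality \cite{BK}.

The only earlier proof of Theorem~\ref{main} that we know of is the original
one, which has three stages. A greedy algorithm first couples a single finite
column with finitely many labels. An induction then treats finitely many
columns, by lifting the current coupling, conditioning it, recoupling one column
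and mixing the results. Finally, the two measures are discretised and a weak
limit of couplings is taken. The authors point out that Strassen's theorem
\cite{Str} could replace the first stage.

\subsection{Revisiting the proof via increasing events}
We apply Strassen's theorem once, to the whole array, and this dispenses with
all three stages. What is left is an inequality about a \emph{deterministic
finite set} of configurations and the dominating measure alone
(Lemma~\ref{column}). The dependence between positions and values, which is what
makes the coupling delicate, plays no role in it. In exchange, our proof does
not describe the coupling, whereas that of \cite{MPR} does so in the finite case.

Two ideas are borrowed. Moving entries to a reference position, one column at a
time, is the flattening of \cite{MPR}, where it is applied to measures.
Comparing probabilities of increasing events by changing one block of
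coordinates while the others are frozen is the classical method behind
McDiarmid's clutter percolation theorem \cite{McD80,McD81} and the splitting
proof of the BK inequality \cite{BF,Gri}; see \cite{CT} for a recent account.
For binary entries and independent columns, Lemma~\ref{column} is essentially a
case of McDiarmid's theorem. Our contribution is to observe that this method
proves Theorem~\ref{main} under its exact hypotheses.

\subsection*{Structure of the paper}
The main theorem is stated in Section~\ref{sec:statement} and proved in
Sections~\ref{sec:column} and~\ref{sec:general}. Section~\ref{sec:bernoulli}
deduces Theorem~\ref{bernoulli}. Section~\ref{sec:strassen} recalls the
classical proof of Strassen's theorem, our only tool. Section~\ref{sec:var},
which is independent of the proof, answers a question from \cite{MPR}.

\section{Main theorem}

\subsection{Statement}\label{sec:statement}
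Fix a surjection $\pi:A\to B$ of nonempty countable sets. We refer to the fibre
$\pi^{-1}(b)$, which may be infinite, as \defini{column} $b$. A
\defini{configuration} is an element of $\Omega:=[0,\infty]^A$. This space
carries the product order, the product topology (which is compact and
metrisable) and the Borel $\sigma$-field. For probability measures $\mu$ and
$\rho$ on $\Omega$, or on $[0,\infty]$, we say that $\rho$
\defini{stochastically dominates} $\mu$, and write $\mu\preccurlyeq\rho$, if
some random pair $(Y,Z)$ with marginals $\mu$ and $\rho$ satisfies $Y\le Z$
almost surely.

Call a configuration \defini{thin} if it has at most one nonzero entry in each
column. A \defini{$\pi$-lift} is a probability measure carried by thin
configurations.

Fix also a \defini{section} $\sfr$, that is, a choice of one element $\sfr(b)$
in each column $b$. To \defini{flatten} column $b$ of a configuration is to
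write the supremum of this column at $\sfr(b)$, and $0$ in the rest of the
column. Let $\varphi_b:\Omega\to\Omega$ flatten column $b$ only, and let
$\varphi:\Omega\to\Omega$ flatten all columns. These maps are measurable and
preserve both order and thinness. For example, if $\sfr$ selects the bottom row,
\[
\varphi:\begin{bmatrix}0&3&0\\1&0&0\\0&0&2\end{bmatrix}\longmapsto
\begin{bmatrix}0&0&0\\0&0&0\\1&3&2\end{bmatrix}.
\]

\begin{theo}[{\cite[Theorem~2.3]{MPR}}]\label{main}
Let $Y$ and $Z$ be random configurations with laws $\mu$ and $\rho$, where $\mu$
is a $\pi$-lift. Suppose that the following conditions hold.
\begin{itemize}
\item[$(\mathbf A)$] Whenever $a$ lies in column $b$ and
$H\in\sigma(Z_c:\pi(c)\neq b)$ has positive probability, the law of $Z_a$ given
$H$ stochastically dominates the law of $Z_{\sfr(b)}$ given $H$.
\item[$(\mathbf B)$] The measure $\rho$ stochastically dominates the law of
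$\varphi(Y)$.
\end{itemize}
Then $\mu\preccurlyeq\rho$.
\end{theo}

A set $U\subset\Omega$ is \defini{increasing} if $x\in U$ and $x\le z$ imply
$z\in U$. The increasing set generated by $F\subset\Omega$ is
\[
\up F:=\{z\in\Omega\,:\,z\ge y\text{ for some }y\in F\},
\]
which is Borel when $F$ is countable. Clearly, $\mu\preccurlyeq\rho$ implies
$\mu(U)\le\rho(U)$ for every increasing Borel set $U$. The converse is
classical; see \cite{Str,KKO}, or Section~\ref{sec:strassen}.

\begin{theo}[Strassen]\label{strassen}
If two probability measures $\mu$ and $\rho$ on $\Omega$ satisfy
$\mu(U)\le\rho(U)$ for every open increasing set $U$, then
$\mu\preccurlyeq\rho$.
\end{theo}

\subsection{Flattening one column}\label{sec:column}
Think of the elements of a set $F$ as demands, of which $Z$ has to meet at least
one. Once $Z$ is known outside column $b$, the best hope for the flattened
demands is the one that asks for least in column $b$, among those still in the
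running. By $(\mathbf A)$, that demand is at least as easy to meet at its
original position.

\begin{lemm}\label{column}
Assume $(\mathbf A)$. For every finite set $F$ of thin configurations and every
$b\in B$,
\[
\rho\big(\up\varphi_b(F)\big)\le\rho(\up F).
\]
\end{lemm}

\begin{proof}
Write $F=\{y^1,\dots,y^k\}$. In column $b$, the configuration $y^i$ takes some
value $t_i\ge0$ at some position $a_i$, and vanishes elsewhere. Choose the
numbering so that $t_1\le\dots\le t_k$. Let $H_i$ be the event that $i$ is the
smallest index for which $Z\ge y^i$ holds outside column $b$. These events are
disjoint and belong to $\sigma(Z_c:\pi(c)\neq b)$.

If $Z\ge\varphi_b(y^j)$, then $H_i$ occurs for some $i\le j$, and
$Z_{\sfr(b)}\ge t_j\ge t_i$. On the other hand, if $H_i$ occurs and
$Z_{a_i}\ge t_i$, then $Z\ge y^i$. Using $(\mathbf A)$ for the middle
inequality, we get
\[
\rho\big(\up\varphi_b(F)\big)
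\le\sum_{i=1}^k\Pp\big(H_i,\ Z_{\sfr(b)}\ge t_i\big)
\le\sum_{i=1}^k\Pp\big(H_i,\ Z_{a_i}\ge t_i\big)
\le\rho(\up F).\qedhere
\]
\end{proof}

\subsection{From one column to the general case}\label{sec:general}
A \defini{pattern} is a thin configuration with finitely many nonzero entries,
all of them rational. There are countably many patterns.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $F$ be a finite set of patterns. Its elements vanish outside finitely many
columns. Applying Lemma~\ref{column} to these columns in turn gives
$\rho(\up\varphi(F))\le\rho(\up F)$. Since $\varphi$ preserves order,
$Y\in\up F$ implies $\varphi(Y)\in\up\varphi(F)$. Hence, by $(\mathbf B)$,
\begin{equation}\label{eq:chain}
\mu(\up F)\le\Pp\big(\varphi(Y)\in\up\varphi(F)\big)
\le\rho\big(\up\varphi(F)\big)\le\rho(\up F).
\end{equation}
By monotone convergence, $\mu(\up F)\le\rho(\up F)$ holds for infinite sets of
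patterns as well.

Now let $U$ be open and increasing, and let $F$ be the set of all patterns in
$U$, so that $\up F\subset U$. Every thin $x$ is a limit of patterns $y\le x$:
enumerate $A$, round the first $n$ entries of $x$ down to
$\{0,\frac1n,\frac2n,\dots,n\}$, and set the others to $0$. As $U$ is open,
every thin $x\in U$ therefore lies in $\up F$. Since $\mu$ is a $\pi$-lift,
\[
\mu(U)=\mu(\up F)\le\rho(\up F)\le\rho(U),
\]
and Theorem~\ref{strassen} concludes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{bernoulli}}\label{sec:bernoulli}
Take $\rho=\mathrm{Bernoulli}(p)^{\otimes A}$ and any section $\sfr$. Both
conditional laws in $(\mathbf A)$ are $\mathrm{Bernoulli}(p)$. The configuration
$\varphi(Y)$ equals $X_b$ at each $\sfr(b)$ and $0$ elsewhere. Filling these
other positions with fresh independent $\mathrm{Bernoulli}(p)$ variables gives a
configuration of law $\rho$ lying above $\varphi(Y)$. Thus $(\mathbf B)$ holds,
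and Theorem~\ref{main} applies.\qed

\medskip
The other corollaries of Theorem~\ref{main} in \cite{MPR} use only its
statement, so their derivations are unchanged.

\subsection{Proof of Strassen's theorem}\label{sec:strassen}
We recall the usual separation argument for completeness only. It has nothing to
do with lifts or columns.

The set $\Gamma:=\{(x,z)\in\Omega^2:x\le z\}$ is compact, so the pairs of
marginals of probability measures on $\Gamma$ form a convex set that is compact
for weak convergence. Suppose that $(\mu,\rho)$ lies outside this set. The
Hahn--Banach theorem gives continuous functions $f,g:\Omega\to\mathbb R$ with
\[
\int f\dd\mu-\int g\dd\rho>\max_{(x,z)\in\Gamma}\big(f(x)-g(z)\big).
\]
Adding a constant to $g$, we may assume that this maximum is $0$. For
$c\in\mathbb R$, the increasing set $U_c:=\up\{f>c\}$ then satisfies
$\{f>c\}\subset U_c\subset\{g>c\}$. It is open, being the union over
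$x\in\Omega$ of the sets $\{z:f(\min(x,z))>c\}$. Hence
$\mu(f>c)\le\rho(g>c)$ for every $c$. Integrating over $c$ yields
$\int f\dd\mu\le\int g\dd\rho$, a contradiction.\qed

\section{A variation on Theorem~\ref{main} that fails}\label{sec:var}

Section~3.2 of \cite{MPR} closes with the following question. Does
Theorem~\ref{main} survive if $(\mathbf A)$ and $(\mathbf B)$ are replaced by the
assumption that, for \emph{every} section $s$, the families
$(Z_{s(b)})_{b\in B}$ and $(\max_{a\in\pi^{-1}(b)}Y_a)_{b\in B}$ have the same
law? The answer is no: inequality~\eqref{eq:chain} can then fail for a set of
three patterns.

\begin{counter}
Take a $2\times2$ array, and let $\rho$ be uniform on the nine matrices
\begin{gather*}
\mat0111,\quad\mat0200,\quad\mat1010,\quad\mat2001,\\[4pt]
\mat0022,\quad\mat1121,\quad\mat1212,\quad\mat2102,\quad\mat2220.
\end{gather*}
Along each of the four sections (the two rows and the two diagonals, read from
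left to right), every element of $\{0,1,2\}^2$ appears exactly once. Let $X$ be
uniform on $\{0,1,2\}^2$. Define $Y$ by writing $X$ in the top row if $X=(1,1)$
and in the bottom row otherwise, with zeros in the remaining row. The law $\mu$
of $Y$ is a $\pi$-lift, and the assumption of the question holds. Now set
\[
F:=\left\{\mat1100,\ \mat0020,\ \mat0002\right\}.
\]
We have $Y\in\up F$ exactly when $X$ equals $(1,1)$ or contains a $2$, so
$\mu(\up F)=6/9$. Among the nine matrices, only the five on the second line
belong to $\up F$, so $\rho(\up F)=5/9$. Thus $\rho$ does not stochastically
dominate $\mu$.
\end{counter}

\end{document}
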